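\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Sp}{\mathbf S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Blow-up of intrinsic fourth order flows]{Finite time blow-up of the conformal-harmonic and intrinsic biharmonic map heat flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

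\begin{abstract}
The intrinsic bienergy of a map and its conformally invariant version in dimension four, the intrinsic Paneitz energy, have gradient flows of fourth order. These flows stay smooth under curvature or smallness assumptions. Whether they can become singular in finite time has been an open question.

We show that they can. Both flows blow up for suitable maps from the round $\Sp^4$ to the round $\Sp^n$, $n\ge2$. Both blow up on every closed Riemannian 4-manifold, for an open set of initial maps into a target which may have any diffeomorphism type of dimension at least five. Although dimension two is subcritical, the intrinsic biharmonic flow from any closed surface to any Riemannian 2-sphere also blows up, for an open set of maps with arbitrarily small bienergy. For the spherical targets we prove a new obstruction to bubbling under an $L^2$ bound on the bitension field.
\end{abstract}
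\maketitle

\section{Introduction}

Let $(\M,g)$ and $(\N,h)\hookrightarrow\R^K$ be closed connected Riemannian manifolds. Eells and Sampson \cite{ES} proved that the harmonic map heat flow stays smooth if $\N$ has non-positive curvature. Chang, Ding and Ye \cite{CDY} showed that for the target $\Sp^2$ it can blow up in finite time, even in the conformally invariant dimension two. This paper gives the counterpart of the second result for the intrinsic flows of fourth order.

Write $\tau(u)$ for the tension field of $u:\M\to\N$. The \emph{intrinsic bienergy} and, if $\dim\M=4$, the \emph{intrinsic Paneitz energy} are
$$
\F(u)=\int_\M|\tau(u)|^2,\qquad \E(u)=\int_\M|\tau(u)|^2+\frac23{\rm Sc}\,|du|^2-2\Ric(du,du).
$$
Their critical points are the \emph{intrinsic biharmonic maps} and the \emph{conformal-harmonic maps}. The energy $\E$ is due to B\'erard \cite{Be} and depends only on the conformal class of $g$, see also \cite[Appendix A]{LZ}. Both energies have the form
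$$
\E_\beta(u)=\int_\M|\tau(u)|^2+\beta(du,du)
$$
with a smooth symmetric 2-tensor $\beta$. The associated heat flow is
\begin{equation}\label{flow}
\partial_tu=-\cL(u),\qquad \cL(u):=J_u\tau(u)-\big(\dv(\beta\,du)\big)^T,\qquad u(\cdot,0)=u_0.
\end{equation}
Here $J_uV=\Delta^uV+R^\N(V,du(e_i))du(e_i)$ is the Jacobi operator, $J_u\tau(u)$ is the \emph{bitension field}, and $(\cdot)^T$ is the projection to $T_u\N$. For smooth $u_0$ there is a unique smooth solution on a maximal interval $[0,T_*(u_0))$, see \cite{La05,MM}. The analogue of the Eells--Sampson theorem is known.

\begin{thm}[Lamm \cite{La05}, Biquard--Madani \cite{BM}]
Let $\N$ have non-positive sectional curvature. If $\dim\M\le4$, the flow of $\F$ has $T_*=\infty$. So does the flow of $\E$, provided that $\dim\M=4$, the Yamabe invariant $Y$ is positive, and $\frac1{12}\int_\M({\rm Sc}^2-3|\Ric|^2)+\frac16Y^2>0$.
\end{thm}

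For other targets the difficulty is that $\E_\beta$ does not control the $W^{2,2}$ norm. Laurain and Lin \cite{LL} proved energy convexity, uniqueness and global existence for the flow of $\F$ from the 4-ball into spheres when $\int|\Delta u_0|^2$ is small. Lin and Zhu \cite{LZ} took up the uniqueness problem for $\E$. Moser \cite{Mo} showed that at a finite time singularity of the flow of $\F$ in dimension four, a harmonic sphere or a biharmonic map must bubble off. Harandi and Moser \cite{HM} recently described the possible singularities on surfaces. However, as is pointed out in the introduction of \cite{LL}, no example of a singularity was known, and we are not aware of a later one.

More is known for the \emph{extrinsic} energy $\int|\Delta u|^2$, which is coercive. Its flow is global if $\dim\M\le3$ \cite{La04}. Liu and Yin \cite{LY15} proved finite time blow-up for maps from the round $\Sp^4$ to $\N'\#\mathbf T^n$, where $n\geq5$ and $\pi_4(\N')\neq0$. See also Cooper \cite{Co} for equivariant maps.

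\medskip
Our first result concerns round spheres.

\begin{thm}\label{round}
Let $n\ge2$ and $T,\eps>0$, and consider maps between the unit spheres $\Sp^4$ and $\Sp^n$.
\begin{enumerate}
\item There is a smooth $u_0$ with $\E(u_0)<64\pi^2+\eps$ whose conformal-harmonic map heat flow has $T_*\le T$.
\item There is a smooth $u_0$ with $\F(u_0)<\eps$ whose intrinsic biharmonic map heat flow has $T_*\le T$.
\end{enumerate}
\end{thm}

The second result shows that no hypothesis on the domain, and no topological hypothesis on a target of dimension at least five, can prevent blow-up. It also shows that blow-up is stable.

\begin{thm}\label{general}
Let $n\ge5$ and suppose that $\N^n$ has an open subset isometric to
\begin{equation}\label{tube}
\mathcal T=\{y\in\R^{n-4}:|y|<4\}\times\Sp^4,\qquad h=|dy|^2+f(y)^2g_{\Sp^4},
\end{equation}
where $f(0)=1$ and $f>1$ elsewhere. Then for every closed Riemannian 4-manifold $\M$, every $\beta$ and every $T>0$, there is a nonempty $C^2$-open set of smooth maps $u_0:\M\to\N$ with $T_*(u_0)\le T$.
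\end{thm}

\begin{rmk}
Every closed manifold of dimension $n\geq5$ has such a metric, because a coordinate ball contains a 4-sphere with trivial normal bundle. In that case our initial maps are null-homotopic. On $(\R/10\mathbf Z)\times\Sp^4$ the metric can be taken arbitrarily $C^\infty$-close to the product metric.
\end{rmk}

Scaling suggests that nothing should go wrong below dimension four, as is the case for the extrinsic flow. Our third result shows otherwise.

\begin{thm}\label{surface}
Let $\M$ be any closed Riemannian surface, let $\N$ be $\Sp^2$ with any metric, and let $\beta=bg$ with $b\in C^\infty(\M)$. Let $T,\eps>0$. Then every homotopy class contains a nonempty $C^2$-open set of smooth maps with $T_*\le T$. There is also a nonempty $C^2$-open set of smooth maps with $\F<\eps$ and $T_*\le T$.
\end{thm}

Theorems \ref{round} and \ref{surface} rest on the following elliptic statement. Orient $\N=(\Sp^2,h)$, let $\mathcal A$ be its area and $i$ its complex structure. Let $\Omega\subset\C$ be a disc centered at $0$, with a conformal metric. For $u:\Omega\to\N$ put $\partial u=\frac12(u_{x_1}-iu_{x_2})$ and $\bar\partial u=\frac12(u_{x_1}+iu_{x_2})$. We say that smooth maps $u_j$ converge to a smooth map $v$ \emph{with one antiholomorphic bubble} if $u_j\to v$ in $L^2(\Omega)$ and, as measures on $\Omega$,
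\begin{equation}\label{onebubble}
|\partial u_j|^2dx\rightharpoonup|\partial v|^2dx,\qquad|\bar\partial u_j|^2dx\rightharpoonup|\bar\partial v|^2dx+\mathcal A\,\delta_0 .
\end{equation}

\begin{thm}\label{obstruction}
Suppose that $u_j$ converges to $v$ with one antiholomorphic bubble, and that $\tau(u_j)$ and $J_{u_j}\tau(u_j)$ are bounded in $L^2(\Omega)$. Then $\partial v(0)=0$.
\end{thm}

The bound on the bitension field is essential: Appendix \ref{appA} gives sequences with $\|\tau(u_j)\|_{L^2(\Omega)}\to0$ and $\partial v(0)\ne0$. Taking products in Theorem \ref{surface}, we obtain blow-up in every dimension at least two.

\begin{cor}\label{cor}
Suppose that $\N$ contains a totally geodesic immersed 2-sphere, and let $\Sigma$ be a closed surface. Then the flow of $\F$ has finite time singularities on $\Sigma\times\mathcal Y$ for every closed manifold $\mathcal Y$. The flow of $\E$ has them whenever $\mathcal Y$ is a surface of constant curvature, in particular on the flat torus $\mathbf T^2\times\mathbf T^2$.
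\end{cor}

By \cite{HM}, a singularity of the flow of $\F$ on a surface produces a nonconstant harmonic 2-sphere. Together with that result, Corollary \ref{cor} shows that this flow between two closed surfaces is global for all smooth data exactly when the target is aspherical. Our proofs do not use \cite{HM}.

In each proof we assume that a solution with concentrated initial data survives, and select a very small time at which $\partial_tu$ is controlled. The map at that time violates an elliptic obstruction. The use of a no-neck property to force blow-up goes back to Qing and Tian \cite{QT}, and was developed by Topping \cite{To2} (with warped product targets), Chen and Li \cite{CL}, and Liu and Yin \cite{LY15}. The proof of Theorem \ref{general} follows this idea, and it treats the neck by a Pohozaev identity as in \cite{LY15,LY16}. A Hersch type argument \cite{He} replaces the missing coercivity, and the shortness of the time interval replaces the topology of the target. The interaction of holomorphic and antiholomorphic parts of a map was studied by Topping \cite{To1}, whose repulsion estimates involve the tension field alone. Theorem \ref{obstruction} comes from a further identity, which is quadratic in the tension field.

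Since the arguments are indirect, they do not give the rate or the profile of the singularities. We also do not know whether round targets give blow-up on every 4-manifold.

\section{Preliminary}

With $A$ the second fundamental form of $\N$, we have $\tau(u)=\Delta u+A(u)(du,du)$. Expanding \eqref{flow} gives
\begin{equation}\label{structure}
|\cL(u)-\Delta^2u|\le C\big(|du||\nabla^3u|+|\nabla^2u|^2+|du|^4\big)+C\|\beta\|_{C^1}\big(|\nabla^2u|+|du|\big).
\end{equation}
For a compactly supported vector field $X$, integration by parts gives
\begin{equation}\label{inner1}
\int\langle\tau,du(X)\rangle=\int\frac12|du|^2\dv X-\langle du(\nabla_{e_i}X),du(e_i)\rangle .
\end{equation}
Moreover $J_u(du(X))=\nabla_X\tau+2\nabla du(\nabla_{e_i}X,e_i)+du(\Delta X+\Ric X)$. As $J_u$ is self-adjoint, we obtain the Pohozaev identity
\begin{align}\label{inner2}
\int\langle\cL(u),du(X)\rangle={}&\int-\frac12|\tau|^2\dv X+2\langle\tau,\nabla^2u(\nabla_{e_i}X,e_i)\rangle+\langle\tau,du(\Delta X)\rangle\\
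&+\int\langle\tau,du(\Ric X)\rangle+\beta\big(du,d(du(X))\big).\notag
\end{align}
We fix a smooth function $\zeta_0:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and vanishes near $[2,\infty)$.

To allow conformal changes of $g$, we consider the slightly more general flow
\begin{equation}\label{wflow}
\varpi\,\partial_tu=-\cL(u),\qquad 0<\varpi\in C^\infty(\M).
\end{equation}
Along it $\frac d{dt}\E_\beta(u)=-2\int\varpi|\partial_tu|^2$.

\begin{lem}\label{short}
Let $u$ be a smooth solution of \eqref{wflow} on $[0,T]$, $T\le1$, with $\int|\tau(u_0)|^2+|du_0|^2\le\Lambda$. Put
$$\D=\int_0^T\!\!\int_\M\varpi|\partial_tu|^2=\tfrac12\big(\E_\beta(u_0)-\E_\beta(u(T))\big).$$
Then for $t\in[0,T]$ and $\zeta\in C^\infty(\M)$,
\begin{gather}
\D+\int_\M|\tau(u(t))|^2+|du(t)|^2\le C,\notag\\
\|u(t)-u_0\|_{L^2}+\Big|\int_\M\zeta\big(|du(t)|^2-|du_0|^2\big)\Big|\le C\sqrt{T\D}.\label{drift}
\end{gather}
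The constants depend only on $\M,\N,\beta,\varpi,\Lambda$ and $\zeta$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{localenergy}
\frac d{dt}\int\zeta|du|^2=-2\int\langle\partial_tu,\zeta\tau+du(\nabla\zeta)\rangle.
\end{equation}
The quantity $H=\E_\beta+(1+\sup|\beta|)\int|du|^2$ dominates $\int|\tau|^2+|du|^2$. By \eqref{localenergy} it satisfies $H'\le-\int\varpi|\partial_tu|^2+CH$, which gives the first bound. The second follows from \eqref{localenergy} and $\int_0^T\|\partial_tu\|_{L^2}\le C\sqrt{T\D}$.
\end{proof}

The next two lemmas are of a standard type (compare \cite{Mo,LY16}) and are used only in Section \ref{sec5}. In both the domain has dimension four. Fix $r_0\le1$ smaller than the injectivity radius. If $d$ is the distance from a point $x$, then $\nabla(d\nabla d)={\rm id}+O(d^2)$ on $B_{r_0}(x)$.

\begin{lem}\label{mono}
For smooth $u$ and $0<r\le R\le r_0$,
$$
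r^{-2}\int_{B_r(x)}|du|^2\le CR^{-2}\int_{B_R(x)}|du|^2+C\int_{B_R(x)}\min\{1,d/r\}^2|\tau(u)|^2 .
$$
\end{lem}

\begin{proof}
We may assume $r\le R/2$. Use \eqref{inner1} with the Lipschitz field $X=\zeta_0(2d/R)\max\{d,r\}^{-2}d\nabla d$. It gives
$$
\int_{B_r}\frac{|du|^2}{r^2}+2\int_{B_{R/2}\setminus B_r}\frac{|du(\nabla d)|^2}{d^2}\le\frac C{R^2}\int_{B_R}|du|^2+\int_{B_R}\min\{1,d/r\}|\tau|\,\frac{|du(\nabla d)|}{\max\{d,r\}},
$$
and we conclude by Young's inequality.
\end{proof}

\begin{lem}\label{ereg}
There are $\eps_0,C>0$, depending only on $\N$, with the following property. Let $g$ be a metric on $B_1\subset\R^4$ with $\|g-g_{\R^4}\|_{C^5}+\|\beta\|_{C^1}\le\eps_0$. If $u$ is smooth and $\int_{B_1}|du|^2+|\tau(u)|^2\le\eps_0$, then
$$
\|du\|_{W^{3,2}(B_{1/16})}\le C\big(\|du\|_{L^2(B_1)}+\|\cL(u)\|_{L^2(B_1)}\big).
$$
\end{lem}

\begin{proof}
Let $B_r(x)\subset B_{1/4}$, let $\bar u$ be the mean of $u$ on this ball, and put $w=\zeta_0(2|\cdot-x|/r)(u-\bar u)$. Lemma \ref{mono} and the Poincar\'e and John--Nirenberg inequalities give $\|u-\bar u\|_{L^4(B_r(x))}\le C\sqrt{\eps_0}\,r$, and then $\int_{B_s}|dw|^2\le C\eps_0s^2$ for all balls $B_s$. Hence $[w]_{BMO}\le C\sqrt{\eps_0}$. We apply the inequalities
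$$\|\nabla^kw\|_{L^{8/k}}\le C[w]_{BMO}^{1-k/4}\|\nabla^4w\|_{L^2}^{k/4},\qquad k=1,2,3,$$
of \cite{St} to the right side of \eqref{structure} on $B_{r/2}(x)$. Interpolation and the interior estimate for $\Delta^2$ then yield
$$
r^3\|\nabla^4u\|_{L^2(B_{r/4}(x))}\le C\sqrt{\eps_0}\,r^3\|\nabla^4u\|_{L^2(B_r(x))}+C\big(\|du\|_{L^2(B_1)}+\|\cL(u)\|_{L^2(B_1)}\big).
$$
Since this holds for all such balls, the covering argument of \cite[Section 2.8, Lemma 2]{Si} absorbs the first term on the right when $\eps_0$ is small.
\end{proof}

In dimension two we use the following estimate \cite{SU,DT}. There is $\eps_1>0$ such that
\begin{equation}\label{su}
\int_{B_1}|du|^2\le\eps_1\quad\Longrightarrow\quad\|du\|_{W^{1,2}(B_{1/2})}\le C\big(\|du\|_{L^2(B_1)}+\|\tau(u)\|_{L^2(B_1)}\big).
\end{equation}

\section{An obstruction to bubbling on surfaces}

In this section we prove Theorem \ref{obstruction}. Write the metric of $\Omega$ as $\rho|dz|^2$. Discs, integrals and derivatives are Euclidean, and $\rho$ enters only through $\tau$ and $J$. Let $\kappa$ be the Gauss curvature of $\N$. The bundle $u^*T\N$ is a Hermitian line bundle, and we write $V\overline W$ for its Hermitian product. Put $\nabla'=\frac12(\nabla_1-i\nabla_2)$, $\nabla''=\frac12(\nabla_1+i\nabla_2)$, $\phi=\partial u$ and $\psi=\bar\partial u$. Then
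\begin{gather}
4\nabla''\phi=4\nabla'\psi=\rho\tau,\label{c1}\\
\rho J_uV=4\nabla''\nabla'V+2\kappa(u)\big(V\overline\phi-\psi\overline V\big)\phi.\label{c2}
\end{gather}
Every nowhere vanishing holomorphic section $m$ of the dual bundle satisfies
\begin{equation}\label{c3}
\Delta\log|m|=k:=\kappa(u)\big(|\phi|^2-|\psi|^2\big).
\end{equation}
These formulas are checked in Appendix \ref{appB}.

\begin{proof}[Proof of Theorem \ref{obstruction}]
Assume that $\partial v(0)\ne0$. We pass to subsequences freely, and write $\tau_j,\phi_j,\psi_j,k_j$ for the quantities attached to $u_j$.

\medskip\noindent\emph{Step 1. The bubble.}
Choose $z_j$ and the least $\mu_j$ such that $B_{\mu_j}(z_j)$ carries a fixed small amount of energy, with $z_j$ in a fixed compact neighborhood of $0$. By \eqref{onebubble}, $z_j\to0$ and $\mu_j\to0$. By \eqref{su}, $u_j(z_j+\mu_j\,\cdot)$ converges in $W^{1,2}_{loc}(\C)$ to a nonconstant harmonic map $\omega$ of finite energy, which extends smoothly to $\C\cup\{\infty\}$ \cite{SU}. By \eqref{onebubble}, $\omega$ is antiholomorphic and has area at most $\mathcal A$. So it is a diffeomorphism and accounts for all the concentrated energy:
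\begin{equation}\label{neck2}
\lim_{R\to\infty}\limsup_{j\to\infty}\int_{B_{1/R}(z_j)\setminus B_{R\mu_j}(z_j)}|du_j|^2=0.
\end{equation}
We translate by $z_j$, dilate the coordinate by a fixed factor and multiply the metric by a constant. Thus we may assume that $z_j=0$, that the maps are defined on $B_4$, and that the factors $\rho=\rho_j$ converge smoothly with $\rho_j(0)\to1$. By \eqref{neck2} and the Gauss--Bonnet theorem we may also assume, for some fixed $R$,
\begin{equation}\label{flux}
\Big|\frac1{2\pi}\int_{B_r}k_j+2\Big|\le\frac1{10}\qquad\text{for }R\mu_j\le r\le3 .
\end{equation}

Put $\ell(z)=\mu_j+|z|$. There is $c>0$ such that $u_j$ has energy at most $\eps_1$ on $B_{c\ell(z)}(z)$ for all $|z|\leq3$ and all large $j$. Rescale such a disc to $B_1$. The tension and bitension fields remain bounded in $L^2$, so \eqref{su} bounds $du$ in every $L^p(B_{1/2})$, $p<\infty$. Kato's inequality gives $\Delta|\tau|\ge-C|du|^2|\tau|-C|J\tau|$, which bounds $\tau$ in $L^\infty(B_{1/4})$. Hence $u$ is bounded in $W^{2,4}(B_{1/8})$. In particular the rescaled maps are precompact in $C^1$, and $J$ is the Laplacian plus lower order terms with bounded coefficients, up to the factor $\rho$. In the rescaled variable we therefore have, for all sections $V$,
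\begin{equation}\label{lin}
\|V\|_{W^{2,2}(B_{1/16})}\le C\big(\|V\|_{L^2(B_1)}+\|JV\|_{L^2(B_1)}\big).
\end{equation}
In the original variable,
\begin{equation}\label{grad}
|du_j|\le C/\ell\qquad\text{on }B_3 .
\end{equation}
Away from the origin, $u_j\to v$ locally in $C^1$, and $\tau_j$ is locally bounded in $W^{2,2}$.

\medskip\noindent\emph{Step 2. A holomorphic frame.}
Let $\chi_j(z)=\frac1{2\pi}\int_{B_3}\log|z-z'|\,k_j(z')$. We have $|k_j|\le C\ell^{-2}$ and $\|k_j\|_{L^1(B_3)}\le C$. Splitting the integral at $|z-z'|=\ell(z)/2$ gives $|\nabla\chi_j|\le C/\ell$. So $\chi_j$ has bounded oscillation on $B_{R\mu_j}$ and on every circle about $0$. Its circular mean $\bar\chi_j$ satisfies $r\bar\chi_j'(r)=\frac1{2\pi}\int_{B_r}k_j$.

The dual of $u_j^*T\N$ has a holomorphic frame over $B_3$. By \eqref{c3} we may multiply it by the exponential of a holomorphic function to get a frame $m_j$ with $\log|m_j|=\chi_j-\chi_j(2)$. By \eqref{flux},
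\begin{equation}\label{frame}
C^{-1}\Big(\frac{\ell(z')}{\ell(z)}\Big)^{19/10}\le\frac{|m_j(z)|}{|m_j(z')|}\le C\Big(\frac{\ell(z')}{\ell(z)}\Big)^{21/10}\qquad\text{for }|z|\le|z'|\le2 .
\end{equation}
In particular $C^{-1}\ell^{-19/10}\le|m_j|\le C\ell^{-21/10}$ on $\overline{B_2}$.

\medskip\noindent\emph{Step 3. The tension field is large.}
Let $\Theta_j=\max_{\overline{B_2}}\ell^{3/4}|\tau_j|$. We claim that
\begin{equation}\label{phi}
|\phi_j|\le C(1+\Theta_j)\,\ell^{1/4}\qquad\text{on }B_1 .
\end{equation}
By \eqref{c1}, the function $p_j=m_j(\phi_j)$ satisfies $4\bar\partial p_j=\rho\,m_j(\tau_j)$. The Cauchy--Pompeiu formula for $zp_j$ on $B_2$ gives, for $|z|\le1$,
$$
|zp_j(z)|\le C+C\Theta_j\int_{B_2}\frac{|m_j(z')|\,\ell(z')^{1/4}}{|z-z'|}\le C+C\Theta_j|m_j(z)|\,\ell(z)^{5/4}.
$$
For the last inequality use \eqref{frame} on three regions. Where $\ell(z')\le\ell(z)/2$, we have $|z-z'|\ge\ell(z)/2$, and $\frac14-\frac{21}{10}>-2$. Where $\ell(z')\ge2\ell(z)$, we have $|z-z'|\ge\ell(z')/2$, and $\frac14-\frac{19}{10}-1<-2$. In between, $|m_j(z')|\le C|m_j(z)|$.

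Since $1/|m_j|\le C\ell^{19/10}$, this proves \eqref{phi} for $|z|\ge\mu_j$. The Cauchy--Pompeiu formula for $p_j$ on $B_{2\mu_j}$ then proves it for $|z|\le\mu_j$.

If $\Theta_j$ had a bounded subsequence, \eqref{phi} would give $|\partial v|\le C|z|^{1/4}$, contrary to our assumption. Hence $\Theta_j\to\infty$.

\medskip\noindent\emph{Step 4. The profile of the tension field.}
Let $\ell_j$ be the value of $\ell$ at a point where $\Theta_j$ is attained. Then $\ell_j\to0$ by Step 1. Consider the sections $\Theta_j^{-1}\ell_j^{3/4}\tau_j(\ell_jy)$. Their images under the rescaled Jacobi operators have $L^2$ norm $O(\ell_j^{7/4})$. If $\ell_j/\mu_j\to\infty$, the maps $u_j(\ell_jy)$ converge to a constant on $\C\setminus\{0\}$, by \eqref{neck2}. By \eqref{lin} the sections then converge locally uniformly to a nonzero harmonic function on $\C\setminus\{0\}$ bounded by $|y|^{-3/4}$. No such function exists. Therefore $\ell_j\le C\mu_j$.

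Now set
$$
V_j(y)=\frac{\mu_j^{3/4}}{\Theta_j}\tau_j(\mu_jy),\qquad Z_j(y)=\frac{\phi_j(\mu_jy)}{\Theta_j\mu_j^{1/4}},\qquad\tilde m_j(y)=\frac{m_j(\mu_jy)}{|m_j(0)|}.
$$
Then $4\nabla''Z_j=\rho V_j$, and for $|y|<1/\mu_j$,
\begin{equation}\label{dom}
|V_j|\le(1+|y|)^{-3/4},\qquad|Z_j|\le C(1+|y|)^{1/4},\qquad|\tilde m_j|\le C(1+|y|)^{-19/10}.
\end{equation}
By \eqref{lin} and interior estimates for $\bar\partial$, these sections converge locally uniformly to sections $V,Z,\tilde m$ along $\omega$. We have $J_\omega V=0$ and $4\nabla''Z=V$. Also $V\ne0$, because $\ell_j\le C\mu_j$.

Put $\psi_0=\bar\partial\omega$ and $\lambda=|\psi_0|$. Since $\omega$ is an anticonformal diffeomorphism of spheres, we have $\lambda>0$, $\nabla'\psi_0=0$ and $\Delta\log\lambda=-\kappa(\omega)\lambda^2$. For the same reason, as $y\to\infty$,
\begin{equation}\label{asym}
|y|^2\lambda\to\lambda_\infty>0,\qquad\partial\log\lambda=-1/y+O(|y|^{-2}).
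\end{equation}
The functional $W\mapsto W\overline{\psi_0}$ is a holomorphic frame of the dual bundle. By \eqref{dom} and Liouville's theorem, $\tilde m$ is a nonzero constant multiple of it.

As $\partial\omega=0$, \eqref{c2} shows that $(\nabla'V)\overline{\psi_0}$ is entire. Interior estimates show that $\nabla'V$ is bounded, so this function tends to $0$ at infinity and vanishes. Thus $V=S\psi_0$ with $S$ antiholomorphic and $|S|\le C(1+|y|)^{5/4}$. Hence $S$ is affine in $\bar y$. The function $p=Z\overline{\psi_0}$ satisfies
\begin{equation}\label{plimit}
4\bar\partial p=S\lambda^2,\qquad|p|\le C(1+|y|)^{-7/4}.
\end{equation}
By Stokes' theorem $\int_\C S\lambda^2=0$, so $S$ is not a nonzero constant. We conclude that
$$S=s\,\overline{(y-y_0)}\qquad\text{for some }s\ne0\text{ and }y_0\in\C.$$

\medskip\noindent\emph{Step 5. A quadratic identity.}
Let $\zeta(z)=\zeta_0(2|z|)$. Take $V=\tau_j$ in \eqref{c2}, apply $\zeta\,(z-\mu_jy_0)\,m_j$ and integrate. Since $m_j$ is holomorphic,
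\begin{multline*}
2\int\zeta\,(z-\mu_jy_0)\,\kappa(u_j)\big(\tau_j\overline{\phi_j}-\psi_j\overline{\tau_j}\big)m_j(\phi_j)\\
=\int(z-\mu_jy_0)\big(\zeta\rho\,m_j(J_{u_j}\tau_j)+4\bar\partial\zeta\;m_j(\nabla'\tau_j)\big).
\end{multline*}
The right side is bounded by $C\|\ell\,m_j\|_{L^2(B_1)}+C\le C\mu_j^{-1/10}$. Substitute $z=\mu_jy$ on the left, and divide both sides by
$$\Theta_j^2\mu_j^{3/2}|m_j(0)|\ge C^{-1}\mu_j^{-2/5}.$$
The right side then tends to $0$. By \eqref{grad} and \eqref{dom}, the integrand on the left is bounded by $C(1+|y|)^{-12/5}$. Moreover $\mu_j\phi_j(\mu_jy)\to0$ and $\mu_j\psi_j(\mu_jy)\to\psi_0$. Since $\psi_0\overline V=\bar s\,(y-y_0)\lambda^2$, dominated convergence gives
$$
I:=\int_\C(y-y_0)^2\kappa(\omega)\lambda^2\,p=0 .
$$

We now compute $I$ directly. After a translation, which preserves \eqref{asym}, we have $y_0=0$. The function $W=y^2\partial\log\lambda+y$ is bounded by \eqref{asym}, and $4\bar\partial W=-y^2\kappa(\omega)\lambda^2$. By \eqref{plimit} we may integrate by parts, and
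$$
I=4\int_\C W\bar\partial p=s\int_\C W\bar y\lambda^2=\frac s2\int_\C\partial\big(y^2\bar y\lambda^2\big)=\frac s4\lim_{r\to\infty}\int_{\partial B_r}r^3\lambda^2=\frac\pi2\,s\lambda_\infty^2\ne0 .
$$
This contradiction proves the theorem.
\end{proof}

\section{Proof of the main results: spherical targets}

Let $\N=(\Sp^2,h)$. We treat Theorems \ref{round} and \ref{surface} together, in the following setting.
\begin{itemize}
\item A compact group $G$, possibly trivial, acts isometrically on $\M$ and preserves $\beta$ and $\varpi$.
\item An open subset of $\M$ is isometric to a product $\Omega\times\mathcal Y$, where $\Omega$ is a disc as above and the sets $\{z\}\times\mathcal Y$ are orbits. On $T\Omega$ we have $\beta=bg$ for a function $b$.
\item $v:\M\to\N$ is smooth and $G$-invariant, it is holomorphic on $\Omega$, and $\partial v(0)\ne0$.
\end{itemize}
By uniqueness the flow preserves invariance. On $\Omega\times\mathcal Y$ an invariant map $u$ is a map on $\Omega$, and
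\begin{equation}\label{reduce}
\cL(u)=J_u\tau(u)-b\,\tau(u)-du(\dv\beta),
\end{equation}
with $\tau$ and $J$ computed on $\Omega$. In Appendix \ref{appA} we construct smooth invariant maps $u_0^j$ such that
\begin{equation}\label{data}
\begin{gathered}
u^j_0\to v\ \text{ in }W^{1,2}_{loc}\big(\M\setminus(\{0\}\times\mathcal Y)\big),\qquad\int_\M|\tau(u_0^j)|^2\to\int_\M|\tau(v)|^2,\\
u_0^j\to v\ \text{ on $\Omega$ with one antiholomorphic bubble.}
\end{gathered}
\end{equation}
For any such sequence,
\begin{equation}\label{level}
\E_\beta(u_0^j)\to\E_\beta(v)+2\mathcal A\,b(0)\operatorname{vol}(\mathcal Y).
\end{equation}

\begin{prop}\label{dynamic}
If smooth invariant maps $u_0^j$ satisfy \eqref{data}, then their maximal existence times for \eqref{wflow} tend to $0$.
\end{prop}

\begin{proof}
Suppose that along a subsequence the solutions $u^j$ exist on $[0,T_0]$, where $0<T_0\le1$. Let $T\le T_0$ and $u=u^j(T)$, and let $\D$ be as in Lemma \ref{short}. Below $\delta_j$ denotes positive numbers tending to $0$. Neither $\delta_j$ nor $C$ depends on $T$. Put $e=\sqrt{T\D}+\delta_j$. We first show that $\D\le Ce$.

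Fix $\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$, and regard it as a function on $\M$. By \eqref{drift} and \eqref{data} we have $\|u-v\|_{L^2}\le Ce$ and
$$
\int(1-\zeta)|d(u-v)|^2=\int(1-\zeta)\big(|du|^2-|dv|^2\big)+2\int\big\langle u-v,\dv((1-\zeta)dv)\big\rangle\le Ce .
$$
Let $Q(u)$ be a symmetric bilinear form depending smoothly on $(x,u)$. Then
$$
Q(u)(du,du)-Q(v)(dv,dv)=2Q(v)(dv,d(u-v))+O\big(|u-v|+|d(u-v)|^2\big).
$$
Integrating the first term on the right by parts, we find
\begin{equation}\label{Q}
\Big|\int(1-\zeta)\big(Q(u)(du,du)-Q(v)(dv,dv)\big)\Big|\le Ce .
\end{equation}
Since $v$ is holomorphic on $\Omega$, we have $\tau(v)=(1-\zeta)\tau(v)$. Using \eqref{Q} with $Q=\langle A,\tau(v)\rangle$, we get
\begin{align*}
\int|\tau(u)|^2-\int|\tau(v)|^2&\ge2\int\langle\tau(u)-\tau(v),\tau(v)\rangle\\
&\ge2\int\langle u-v,\Delta\tau(v)\rangle-Ce\ge-Ce .
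\end{align*}
Next write $\beta(du,du)=\zeta b|du|^2+(1-\zeta)\beta(du,du)$. Between the times $0$ and $T$, the integral of the first term changes by at most $Ce$, by \eqref{drift}. The same holds for the second term, by \eqref{Q} and \eqref{data}. Altogether
$$
2\D=\E_\beta(u_0^j)-\E_\beta(u)\le C\sqrt{T\D}+C\delta_j,\qquad\text{hence}\qquad\D\le C(T+\delta_j).
$$

Now take $T=\delta_j$. There is $t_j\le\delta_j$ with $\|\partial_tu^j(t_j)\|_{L^2}\le C$. Put $u_j=u^j(t_j)$. By Lemma \ref{short} and \eqref{reduce}, $\tau(u_j)$ and $J_{u_j}\tau(u_j)$ are bounded in $L^2(\Omega)$. By \eqref{drift}, $u_j\to v$ in $L^2$, and the energy densities of $u_j$ and $u_0^j$ have the same weak limit. So do the pull-backs of the area form $\alpha$ of $\N$, because for $\xi\in C_0^\infty(\Omega)$,
$$
\Big|\frac d{dt}\int_\Omega\xi\,(u^j)^*\alpha\Big|=\Big|\int_\Omega d\xi\wedge\alpha(\partial_tu^j,du^j)\Big|\le C\|\partial_tu^j\|_{L^2}.
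$$
These two densities are $2(|\partial u|^2+|\bar\partial u|^2)$ and $|\partial u|^2-|\bar\partial u|^2$. Hence $u_j\to v$ with one antiholomorphic bubble. Theorem \ref{obstruction} gives $\partial v(0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Take $G$ and $\mathcal Y$ trivial, $\varpi=1$, and let $\Omega$ be an isothermal chart. Choose $C^2$-neighborhoods $\mathcal U_j$ of $u_0^j$ so small that every sequence with $j$-th term in $\mathcal U_j$ satisfies \eqref{data}. By Proposition \ref{dynamic}, $T_*\le T$ on all of $\mathcal U_j$ when $j$ is large.

Homotopy classes are classified by the degree, taken mod 2 if $\M$ is not orientable. The maps of Appendix \ref{appA} have degree $\deg v-1$, and $\deg v$ can be prescribed by changing $v$ away from a smaller disc. This proves the first assertion.

For the second, identify $\N$ conformally with $\C\cup\{\infty\}$. Take $v=a\zeta(z)z$, extended by $0$, with $\zeta$ as above and $a>0$, and shrink $\Omega$ so that $\zeta=1$ on it. As $a\to0$, $v$ tends smoothly to a constant. So $\F<\eps$ on $\mathcal U_j$ for small $a$ and large $j$.
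\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\iota:\Sp^2\to\N$ be the immersion, and give $\Sp^2$ the induced metric. If $u$ solves the flow into $\Sp^2$, then $\iota\circ u$ solves the flow into $\N$. Suppose that $\iota\circ u$ were smooth up to the finite maximal time of $u$. Then $\partial_tu$ would be bounded, so $u$ would converge uniformly. Since $\iota$ is locally an embedding, $u$ would be smooth up to that time, which is impossible. So it suffices to treat the target $\Sp^2$.

For maps on $\Sigma\times\mathcal Y$ which depend only on the first factor, the two flows reduce to \eqref{flow} on $\Sigma$, with $b=0$ and $b=\frac43K_{\mathcal Y}-\frac23K_\Sigma$ respectively. Here $K_\Sigma$ and $K_{\mathcal Y}$ are the Gauss curvatures. Now apply Theorem \ref{surface}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
As in the last proof we may assume $n=2$. Let $G=SO(3)$ act on $\Sp^4\subset\R^3\times\R^2$ through the first component $x'$. On $\{x'\ne0\}$, the metric $|x'|^{-2}g$ is the product of the hyperbolic plane and the unit 2-sphere. Choose a smooth invariant function $\varphi$ with $e^\varphi=|x'|$ near the great sphere $\{|x'|=1\}$, and put $\hat g=e^{-2\varphi}g$. With respect to $\hat g$, this great sphere is $\{0\}\times\Sp^2$ in a product region $\Omega\times\Sp^2$.

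We have $\F=\E-2\int|du|^2$ on the round sphere, and $\E$ is conformally invariant. So with respect to $\hat g$ both flows have the form \eqref{wflow}, with $\varpi=e^{4\varphi}$. The tensor is $\beta=\frac23\widehat{\rm Sc}\,\hat g-2\widehat{\Ric}$ for $\E$, and this tensor minus $2e^{2\varphi}\hat g$ for $\F$. In the product region we get $b=2$ and $b=2-2|x'|^2$ respectively.

Take $v=a\zeta(z)z$ as before. By \eqref{level}, the initial energies tend to $\E(v)+64\pi^2$ in the first case and to $\F(v)$ in the second. Choose $a$ small and apply Proposition \ref{dynamic}.
\end{proof}

\section{Proof of the main results: arbitrary 4-manifolds}\label{sec5}

In this section we prove Theorem \ref{general}. Write points of $\mathcal T$ as $(y,w)$, and call $\{0\}\times\Sp^4$ the \emph{core}. Define Lipschitz maps $\sigma:\N\to[0,3]$ and $\Phi:\N\to\R^5$ by
$$
\sigma=\min\{|y|,3\},\qquad\Phi=\min\Big\{1,\frac{3-\sigma}2\Big\}\,w\qquad\text{on }\mathcal T,
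$$
and by $\sigma=3$, $\Phi=0$ elsewhere. Put $I_0=8|\Sp^4|=64\pi^2/3$.

\begin{lem}\label{hersch}
There is $\eta\in(0,\frac12]$ with the following property. If $\omega\in W^{1,2}(\Sp^4,\N)$ satisfies $\int\Phi(\omega)=0$ and $\int\sigma(\omega)\le\eta|\Sp^4|$, then $2\int|d\omega|^2\ge I_0$. Equality holds only if $\omega$ is an isometry onto the core.
\end{lem}

\begin{proof}
Since $f\ge1$, the map $(\Phi,\frac{\sqrt3}2\sigma)$ is 1-Lipschitz. Let $m$ be the measure of $\{\sigma(\omega)>1\}$, so that $m\le\eta|\Sp^4|$. The first nonzero eigenvalue of $\Sp^4$ is $4$, hence
$$
\int|d\omega|^2\ge4(|\Sp^4|-m)+\frac34\int|d(\sigma\circ\omega)|^2 .
$$
The mean of $\sigma\circ\omega$ is at most $\frac12$, so the Sobolev--Poincar\'e inequality gives $m^{1/2}\le C\int|d(\sigma\circ\omega)|^2$. For small $\eta$ we deduce $4m\le\frac12\int|d(\sigma\circ\omega)|^2$, which proves the inequality.

In the case of equality, $\sigma\circ\omega$ is a constant not exceeding $\eta$. Then $\omega=(y,w)$ with $\int w=0$, and
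$$4|\Sp^4|=\int|dy|^2+f(y)^2|dw|^2\ge\int|dw|^2\ge4|\Sp^4|.$$
So $y=0$ and $w$ is linear. Since $|w|=1$, it is orthogonal.
\end{proof}

For $x\in\M$ and $0<\mu\le r_0$, let $\nu_{x,\mu}$ be the probability measure on $B_{r_0}(x)$ with density proportional to $(\mu^2+d^2)^{-4}$, where $d$ is the distance from $x$. Let $\nu_{x,0}=\delta_x$. The averages
$$
\Phi_u(x,\mu)=\int\Phi(u)\,d\nu_{x,\mu},\qquad\sigma_u(x,\mu)=\int\sigma(u)\,d\nu_{x,\mu}
$$
are continuous in $(x,\mu,u)\in\M\times[0,r_0]\times C^0$. We call $(x,\mu)$ a \emph{center} of $u$ if $\Phi_u(x,\mu)=0$ and $\sigma_u(x,\mu)\le\eta$. A center has $\mu>0$, because $|\Phi|=1$ on $\{\sigma\le1\}$. From now on we fix a point $q\in\N$ with
$$0<\sigma(q)<\eta.$$

\begin{lem}\label{conc}
Let $u_j$ be smooth maps with centers $(x_j,\mu_j)$. Suppose that $u_j\to q$ in $W^{1,2}(\M)$ and $\limsup\int|\tau(u_j)|^2\le I_0$. Then
$$\mu_j\to0,\qquad\sigma_{u_j}(x_j,\mu_j)\to0,\qquad\int_\M|\tau(u_j)|^2\to I_0.$$
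Along a subsequence, $\tilde u_j(z)=u_j(\exp_{x_j}\mu_jz)$ converges in $W^{1,2}_{loc}(\R^4)$ to a conformal diffeomorphism $\omega$ of $\R^4\cup\{\infty\}$ onto the core, $\tau(\tilde u_j)$ converges in $L^2_{loc}$, and
\begin{equation}\label{tail}
\lim_{R\to\infty}\lim_{j\to\infty}\int_{\M\setminus B_{R\mu_j}(x_j)}|\tau(u_j)|^2=0 .
\end{equation}
\end{lem}

\begin{proof}
If $\mu_j\ge c>0$ along a subsequence, then $\Phi_{u_j}(x_j,\mu_j)\to\Phi(q)\ne0$. So $\mu_j\to0$. Let $d$ be the distance from $x_j$, and put $X_j=\zeta_0(2d/r_0)(\mu_j^2+d^2)^{-1}d\nabla d$. By \eqref{inner1},
$$
\int\langle\tau(u_j),du_j(X_j)\rangle=\int_{B_{r_0}(x_j)}\frac{\mu_j^2|du_j|^2}{(\mu_j^2+d^2)^2}+2\int|du_j(X_j)|^2+O\Big(\int|du_j|^2\Big).
$$
Completing the square, we get
\begin{equation}\label{square}
\int|\tau(u_j)|^2=\int|\tau(u_j)-4du_j(X_j)|^2+\int_{B_{r_0}(x_j)}\frac{8\mu_j^2|du_j|^2}{(\mu_j^2+d^2)^2}+o(1).
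\end{equation}
So a subsequence of $\tilde u_j$ converges weakly in $W^{1,2}_{loc}$ to a map $\omega$. By stereographic projection we regard it as a map in $W^{1,2}(\Sp^4,\N)$, with
$$
2\int_{\Sp^4}|d\omega|^2=\int_{\R^4}\frac{8|d\omega|^2}{(1+|z|^2)^2}\le I_0 .
$$
The rescaled measures $\nu_{x_j,\mu_j}$ converge in total variation to the normalized round measure. Thus Lemma \ref{hersch} applies, and equality holds. It follows that $\omega$ is an isometry onto the core, that $\sigma_{u_j}(x_j,\mu_j)\to0$, and that $\int|\tau(u_j)|^2\to I_0$. Since we may start from any subsequence, these two limits hold for the whole sequence.

It also follows that no energy is lost in the weak limit, and that the first integral on the right of \eqref{square} tends to $0$. So $\tilde u_j\to\omega$ strongly in $W^{1,2}_{loc}$, and $\tau(\tilde u_j)\to4(1+|z|^2)^{-1}z\cdot\nabla\omega$ in $L^2_{loc}$. The square of this limit has integral $\int_{\R^4}64|z|^2(1+|z|^2)^{-4}=I_0$, which proves \eqref{tail}.
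\end{proof}

\begin{lem}\label{noneck}
In the situation of Lemma \ref{conc}, there is no sequence $r_j\to0$ such that
\begin{equation}\label{scale}
r_j^{-2}\|u_j-q\|_{L^2(\M)}+r_j^2\|\cL(u_j)\|_{L^2(\M)}\to0 .
\end{equation}
\end{lem}

\begin{proof}
Assume \eqref{scale}, and pass to the subsequence of Lemma \ref{conc}. We will show that $\omega(\infty)=q$. This is absurd, since $q$ is not on the core.

Put $v_j(z)=u_j(\exp_{x_j}r_jz)$ on $B_{10}$, and $\lambda_j=\mu_j/r_j$. The rescaled metrics tend smoothly to the Euclidean metric, and the rescaled tensors $\beta$ tend to $0$. By \eqref{scale}, $v_j\to q$ and $\cL(v_j)\to0$ in $L^2$. Since $\omega$ is not constant, $\mu_j^4\le C\|u_j-q\|_{L^2}^2$, and so $\lambda_j\to0$.

Apply Lemma \ref{mono} to $u_j$ with outer radius $r_0$. It gives $\int_{B_s}|dv_j|^2\le Cs^2$ for all $s\le10$. Together with \eqref{tail}, it also gives
\begin{equation}\label{small}
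\lim_{R\to\infty}\limsup_{j\to\infty}\sup_{R\lambda_j\le s\le10}\Big(s^{-2}\int_{B_s}|dv_j|^2+\int_{B_{10}\setminus B_s}|\tau(v_j)|^2\Big)=0 .
\end{equation}
Hence, for a large fixed $R$, Lemma \ref{ereg} applies after scaling on all balls $B_{|z|/2}(z)$ with $R\lambda_j\le|z|\le4$. By the strong convergence in Lemma \ref{conc}, it also applies on all balls $B_{c\lambda_j}(z)$ with $|z|\le R\lambda_j$, for some fixed $c>0$. So $\nabla^2v_j$ is bounded in $L^2$ on $B_{R\lambda_j}$ and on each dyadic annulus outside it. Summing, we get
\begin{equation}\label{hess}
\int_{B_s}|dv_j|^2+|z|^2|\nabla^2v_j|^2\le Cs^2\qquad\text{for }\lambda_j\le s\le2 .
\end{equation}

We claim that
\begin{equation}\label{decay}
a_j(s):=s^{-1}\|dv_j\|_{L^2(B_{2s}\setminus B_s)}\le C\big(s^{1/2}+(\lambda_j/s)^{1/2}\big)\qquad\text{for }\lambda_j\le s\le1 .
\end{equation}
Otherwise the maximum of $a_j(s)/(s^{1/2}+(\lambda_j/s)^{1/2})$ tends to infinity along a subsequence. Let it be attained at $s_j$, and put $\alpha_j=a_j(s_j)$. Since $a_j\le C$, we have $s_j\to0$ and $s_j/\lambda_j\to\infty$. Also $s_j/\alpha_j^2\to0$, and $\alpha_j\to0$ by \eqref{small}.

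Let $c_j(s)$ be the mean of $v_j$ on $B_{2s}\setminus B_s$, and put $U_j(z)=(v_j(s_jz)-c_j(s_j))/\alpha_j$. By maximality,
$$a_j(ls_j)\le\alpha_j\max\{l^{1/2},l^{-1/2}\}\qquad\text{whenever }\lambda_j\le ls_j\le1.$$
By Lemma \ref{ereg}, $U_j$ is bounded in $W^{4,2}_{loc}(\R^4\setminus\{0\})$. So a subsequence converges in $W^{3,2}_{loc}$ to a nonconstant function $U$, which is biharmonic by \eqref{structure}. It satisfies $l^{-1}\|dU\|_{L^2(B_{2l}\setminus B_l)}\le\max\{l^{1/2},l^{-1/2}\}$ for all $l>0$.

Expand $U$ in spherical harmonics. The radial factors in degree $k\ge1$ are $r^{\pm k}$ and $r^{\pm(k+2)}$. In degree $0$ they are $1$, $\log r$ and $r^{\pm2}$. The growth bound leaves only
$$U=E\log|z|+E',\qquad E\in\R^K\setminus\{0\}.$$

Now apply \eqref{inner2} to $v_j$ with $X=\zeta_0(|z|/s_j)z$. By \eqref{hess}, its left side and its second line are $O(s_j^2)$. On $B_{s_j}$ we have $\nabla X={\rm id}+O(|z|^2)$ and $\Delta X=O(|z|)$. The terms $-2|\tau|^2$ and $2|\tau|^2$ cancel there, so by \eqref{hess} this ball also contributes $O(s_j^2)$. Divide by $\alpha_j^2$ and let $j\to\infty$. Writing now $X=\zeta_0(|z|)z$, we obtain
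\begin{align*}
0&=\int_{B_2\setminus B_1}-\frac12|\Delta U|^2\dv X+2\langle\Delta U,\partial_iX^k\partial_i\partial_kU\rangle+\langle\Delta U,\Delta X^k\partial_kU\rangle\\
&=\int_{B_2\setminus B_1}\langle\Delta U,\Delta(X\cdot\nabla U)\rangle-\frac12\dv\big(|\Delta U|^2X\big).
\end{align*}
Here $\Delta U=2E/r^2$ and $X\cdot\nabla U=\zeta_0E$. So the last integral equals
$$4\pi^2|E|^2\int_1^2(r\zeta_0''+3\zeta_0')\,dr+4\pi^2|E|^2=-4\pi^2|E|^2.$$
This contradiction proves \eqref{decay}.

By the Poincar\'e inequality, $|c_j(s)-c_j(s')|\le C(a_j(s)+a_j(2s))$ for $s\le s'\le2s$. Summing \eqref{decay} over dyadic scales gives $|c_j(R\lambda_j)-c_j(1/R)|\le CR^{-1/2}$ for every $R\geq2$ and all large $j$. As $j\to\infty$, $c_j(R\lambda_j)$ tends to the mean of $\omega$ on $B_{2R}\setminus B_R$, and $c_j(1/R)$ tends to $q$. Letting $R\to\infty$, we get $\omega(\infty)=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
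For $\delta>0$ let $\mathcal U_\delta$ be the set of smooth maps $u_0:\M\to\N$ with
\begin{equation}\label{open}
\max\sigma(u_0)<\eta,\quad\deg_2(\Phi\circ u_0)=1,\quad\|u_0-q\|_{W^{1,2}}<\delta,\quad\E_\beta(u_0)<I_0+\delta.
\end{equation}
Here $\deg_2$ is the mod 2 degree of a map into $\Sp^4$. This set is $C^2$-open, and it is nonempty by Appendix \ref{appA}. We show that $T_*\le T$ on $\mathcal U_\delta$ when $\delta$ is small.

If not, there are $T_j\to0$ and smooth solutions $u^j$ on $[0,T_j]$ with $u^j(0)\in\mathcal U_{T_j}$. By Lemma \ref{short} and the monotonicity of $\E_\beta$, uniformly for $t\le T_j$,
$$
u^j(t)\to q\ \text{ in }W^{1,2},\qquad\int|\tau(u^j(t))|^2\le I_0+o(1).
$$
Apply Lemma \ref{conc} to arbitrary sequences of times and centers. It shows that for large $j$ and $t\le T_j$, all centers of $u^j(t)$ lie in the open 5-manifold
$$
\mathcal O_t=\{(x,\mu)\in\M\times(0,r_0):\sigma_{u^j(t)}(x,\mu)<\eta\}.
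$$
The triples $(x,\mu,t)$ for which $(x,\mu)$ is a center of $u^j(t)$ form a compact set. Hence the mod 2 degree of $\Phi_{u^j(t)}:\mathcal O_t\to\R^5$ over $0$ is defined and independent of $t$.

For $t=0$ we have $\mathcal O_0=\M\times(0,r_0)$. The boundary values are $\Phi\circ u^j(0)$ at $\mu=0$, and a map uniformly close to the unit vector $\Phi(q)$ at $\mu=r_0$. So the degree is $1$, and every $u^j(t)$ has a center.

Lemma \ref{conc} at time $T_j$ now gives $\E_\beta(u^j(T_j))\to I_0$. Therefore
$$\D_j:=\int_0^{T_j}\|\partial_tu^j\|_{L^2}^2\,dt\to0.$$
Choose $t_j\le T_j$ with $T_j\|\partial_tu^j(t_j)\|_{L^2}^2\le\D_j$. Put $u_j=u^j(t_j)$ and $r_j=T_j^{1/4}$. Then $r_j^2\|\cL(u_j)\|_{L^2}\le\D_j^{1/2}$, and \eqref{drift} gives
$$
r_j^{-2}\|u_j-q\|_{L^2}\le T_j^{1/2}+C\D_j^{1/2}.
$$
Thus \eqref{scale} holds, contradicting Lemma \ref{noneck}.
\end{proof}

\appendix

\section{Construction of the initial maps}\label{appA}

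\subsection*{Maps satisfying \eqref{data}}
We change $v$ only near $0\in\Omega$. Identify $\N$ conformally with $\C\cup\{\infty\}$, preserving the orientation, so that $v(0)=0$. For large $j$ put
$$v^j(z)=\zeta_0\big(j^{-1}\log(1/|z|)\big)\,v(z).$$
Then $v^j=v$ for $|z|\ge e^{-j}$ and $v^j=0$ for $|z|\le e^{-2j}$. In between, $|\nabla^2v^j|\le C+C/(j|z|)$. Hence $v^j\to v$ in $W^{2,2}$ near $0$. As the dimension is two, $\tau(v^j)\to\tau(v)$ in $L^2$.

On $\{|z|\le e^{-2j}\}$ replace $v^j$ by $\mu\,\zeta_0(2e^{2j}|z|)/\bar z$. This is a smooth map into the sphere, and it is antiholomorphic where the cut-off equals $1$. As $\mu\to0$ with $j$ fixed, its area on that region tends to $\mathcal A$, and on the rest of the disc it tends smoothly to $0$. Choosing $\mu=\mu_j$ small enough gives \eqref{data}. The degree has dropped by one.

\subsection*{Maps satisfying \eqref{open}}
Write $q=(y_0,w_0)$. Let $\omega$ be an inverse stereographic projection of $\R^4$ onto the core with $\omega(\infty)=(0,w_0)$. Then $\int_{\R^4}|\tau(\omega)|^2=I_0$ and $|\nabla^k(\omega-\omega(\infty))|\le C|z|^{-1-k}$. Cutting off in a chart of the core on $\{R\le|z|\le2R\}$, we make $\omega$ constant for $|z|\ge2R$. This changes the bienergy by $O(R^{-2})$.

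For $|z|\ge2R$ continue the map by
$$
z\mapsto\Big(\big[1-\zeta_0\big(L^{-1}\log(|z|/2R)\big)\big]y_0,\ w_0\Big).
$$
The slice $\{w=w_0\}$ of \eqref{tube} is flat and totally geodesic. So this part has $|\tau|\le C/(L|z|^2)$ and bienergy $O(1/L)$, and it equals $q$ outside a ball.

Fix $R$ and $L$ large, shrink the map into a normal coordinate ball of $\M$, and extend it by $q$. The first two conditions in \eqref{open} hold. As the scale tends to $0$, the map tends to $q$ in $W^{1,2}$, and $\E_\beta$ tends to the Euclidean bienergy $I_0+O(R^{-2}+L^{-1})$.

\section{The Jacobi operator in complex notation}\label{appB}

Formula \eqref{c1} follows from $\nabla_1u_{x_2}=\nabla_2u_{x_1}$. Identify each fiber of $u^*T\N$ isometrically with $\C$. Then $u_{x_1}=\phi+\psi$ and $u_{x_2}=i(\phi-\psi)$, so
$$|u_{x_1}|^2+|u_{x_2}|^2=2(|\phi|^2+|\psi|^2),\qquad u_{x_1}^2+u_{x_2}^2=4\phi\psi.$$
The curvature of the bundle is $[\nabla_1,\nabla_2]=-ik$, with $k$ as in \eqref{c3}. Hence
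$$\nabla_1^2+\nabla_2^2=4\nabla''\nabla'+k.$$
Using $\langle V,W\rangle W=\frac12(|W|^2V+W^2\overline V)$, we also find
$$
\sum_aR^\N(V,u_{x_a})u_{x_a}=\kappa(u)\big((|\phi|^2+|\psi|^2)V-2\phi\psi\overline V\big).
$$
The sum of the last two formulas is \eqref{c2}. Finally, let $e$ be a nowhere vanishing section with $\nabla''e=0$. Then $\nabla'e=(\partial\log|e|^2)e$, and $4[\nabla'',\nabla']=-2k$ gives $\Delta\log|e|=-k$. Passing to the dual frame gives \eqref{c3}.

\end{document}
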